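\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Single instability threshold of nonlinear modes at phase-slip defects in waveguide arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental even mode of a Kerr waveguide array with one strengthened bond changes its stability exactly once, for every strength of the defect. Its power grows monotonically along the whole family, and the critical propagation constant is an analytic, strictly increasing function of the coupling ratio $\kappa$. The critical power vanishes as $4\pi^2/\ln[1/(\kappa-1)]$ for $\kappa\to1$ and grows as $2\kappa+1/(2\kappa)$ for $\kappa\to\infty$.
\end{abstract}

\maketitle

Defects offer a simple way to trap and steer discrete solitons in waveguide arrays~\cite{review}. Molina and Kivshar~\cite{MK} studied a phase slip, i.e.\ a single bond whose coupling $V'$ differs from the bulk value $V$. For $V'>V$ they found numerically that the even mode loses stability above a critical power, which rises very steeply near $V'=V$. Had\v{z}ievski \emph{et al.}~\cite{had} treated the same model numerically and by a variational approximation, and they identified the instability as a symmetry-breaking bifurcation. For broad modes their approximate threshold tends to $V'/V=1/2$, so it misses the steep rise. In that regime the defect competes with an exponentially small lattice pinning. For uniform arrays this pinning has been bounded rigorously~\cite{JW} and studied by exponential asymptotics and multiprecision computation~\cite{lustri}, and the related splitting of separatrices is also well studied near the continuum limit~\cite{GS,baldoma}. To our knowledge, it has not been proved that the phase slip has only one threshold, and the law of the steep rise has not been found.

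In this Letter, we settle both questions. The first proof needs no small parameter. It rests on the positivity of certain Taylor coefficients attached to the tail of the mode. A related positivity argument, for the limiting equation of the H\'enon map, is due to Gelfreich and Sauzin~\cite{GS}.

We use the model of Ref.~\cite{MK} with $V=1$, $V'=\kappa$ and focusing nonlinearity,
\be
i\,dE_n/dz+({\cal A}E)_n+|E_n|^2E_n=0,\quad n\in\mathbb Z. \label{model}
\ee
Here ${\cal A}$ couples the sites $0$ and $1$ with strength $\kappa$, and all other nearest neighbors with strength one. A mode $E_n=u_ne^{i\beta z}$ has the power $P=\sum u_n^2<\infty$. We call it \emph{fundamental} if $u_n=u_{1-n}>0$ and $u_{n-1}\le u_n$ for $n\le0$. For every $\kappa>1$ we prove the following.

(i) A fundamental mode exists if and only if $\beta>\kappa+1/\kappa$, and it is unique. Its power runs from $0$ to $\infty$, with $dP/d\beta>0$.

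(ii) There is a value $\beta_c(\kappa)>\kappa+1/\kappa$ such that this mode is orbitally stable in $\ell^2$ for $\beta<\beta_c$ and has a real unstable eigenvalue for all $\beta>\beta_c$. The function $\beta_c$ is analytic, has a positive derivative, and maps $(1,\infty)$ onto $(2,\infty)$.

(iii) A pitchfork bifurcation occurs at $\beta_c$, and positive asymmetric modes exist for every $\beta>\beta_c$.

(iv) The critical power satisfies
\begin{align}
P_c&=\frac{4\pi^2\,[1+o(1)]}{\ln[1/(\kappa-1)]}, &&\kappa\to1, \label{weak}\\
P_c&=2\kappa+\frac1{2\kappa}+O(\kappa^{-3}), &&\kappa\to\infty. \label{strong}
\end{align}

We begin with the tail of the mode. For $n\le0$,
\be
u_{n+1}+u_{n-1}=\beta u_n-u_n^3, \label{rec}
\ee
where $u_1$ is to be replaced by $\kappa u_1$. Positive decaying solutions require $\beta>2$, and we write $\beta=2\cosh h$ and $\lambda=e^h>1$. Far to the left they lie on the analytic unstable manifold of the origin, $u_{n-1}=f(u_n)$, where $f(u)=u/\lambda+\sum_{k\ge1}f_ku^{2k+1}$. The function $g(u)=\beta u-u^3-f(u)$ satisfies $g(f(u))=u$, that is,
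\[
\lambda f=u+f^3+\sum_{k\ge1}f_kf^{2k+1}.
\]
This gives $(\lambda-\lambda^{-2k-1})f_k$ as a polynomial in the earlier coefficients with positive terms, so all $f_k>0$. Hence $f$ is convex and $g$ is concave on $[0,R)$, where $R$ is the radius of convergence. We shall repeatedly use Pringsheim's theorem: a power series with nonnegative coefficients is singular at the positive end of its interval of convergence.

Suppose that $f(u)=u$ at a first finite point $u\in(0,R]$. There $g(u)=u$, so $u^2=\beta-2$ and $f'+1/f'=f'+g'=6-2\beta<2$, which is impossible. Thus $g(f(u))=u$ on $[0,R)$. Since $g$ is bounded above, $R$ is finite, and $u_*=f(R)<R$. The singularity of $f$ at $R$ forces $g'(u_*)=0$ and $f'(R)=\infty$. So $g$ takes its maximum $R$ at $u_*$ and has one positive fixed point $\bar u\in(u_*,R)$. Any value $f(u)$ with $u<R$ is reached from the local manifold by finitely many inversions of $g$ at points where $g'>0$. Therefore $f$ is also analytic in $\beta$.

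A fundamental mode obeys $u_{n-1}=f(u_n)$ for all $n\le0$. Indeed, suppose this holds at some $n\le-1$. Then $u_{n+1}=g(u_n)\ge u_n$, so $u_n\le\bar u$. If $u_n\ge u_*$, then $u_{n+1}\ge\bar u$ and $f(u_{n+1})\le u_n$. The next term of Eq.~(\ref{rec}) is then
\[
g(u_{n+1})+f(u_{n+1})-u_n<u_{n+1},
\]
where equality is excluded by $f(\bar u)<u_*$. This contradicts monotonicity, or $\kappa\ge1$ if $n=-1$. Hence $u_n<u_*$ and $u_n=f(u_{n+1})$.

For a site of intensity $y=u^2$ we introduce
\[
r=\frac{f(u)}u,\quad t=\frac{g(u)}u=\beta-y-r,\quad q=r'(y)>0 .
\]
The site to its left has the intensity $yr^2$, and $t(yr^2)=1/r$. Fundamental modes correspond to the roots $y=u_0^2$ of
\be
t(y)=\kappa. \label{match}
\ee
The function $t$ decreases from $\lambda$ and passes through $1$. So there is exactly one root if $\lambda>\kappa$, and none otherwise. At $\lambda=\kappa$ we recover the linear mode of Ref.~\cite{MK}, with $P\to0$. Also $P\ge2(\beta-\kappa-1)\to\infty$ as $\beta\to\infty$. This proves (i), except for the sign of $dP/d\beta$.

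Next, we reduce stability to a scalar condition. The linearization involves $L_\pm=\beta-{\cal A}-(2\pm1)u_n^2$. Since $L_-u=0$ and $u>0$, the operator $L_-$ is nonnegative, with kernel spanned by $u$. For $v_{1-n}=\pm v_n$, completing squares gives
\[
\tfrac12(v,L_+v)=\sum_{n\le0}\frac{[v_{n-1}-f'(u_n)v_n]^2}{f'(u_n)}+[g'(u_0)\mp\kappa]v_0^2 .
\]
The brackets in the sum and $v_0$ are independent coordinates on $\ell^2$, because $f'(u_n)\to1/\lambda<1$. The last coefficient equals $-2y(1+q)<0$ for even $v$. For odd $v$ it equals $2c_+'(y)$, where $c_+(y)=yt$.

The function $c_+$ is strictly concave, and its slope falls from $\lambda$ to $-\infty$ on $[0,R^2)$. It therefore has a single maximum, at a point $y_c$, and we define
\be
\kappa_c(\beta)=t(y_c)=y_c\,[1+q(y_c)]. \label{kc}
\ee
For $\kappa>\kappa_c(\beta)$, the operator $L_+$ is invertible and has exactly one negative eigenvalue. Together with the properties of $L_-$ and $dP/d\beta>0$, this implies orbital stability~\cite{GSS}. For $\kappa<\kappa_c(\beta)$, the restriction of $L_-^{1/2}L_+L_-^{1/2}$ to odd sequences has a negative eigenvalue. This gives a real unstable eigenvalue of the linearization, and hence instability~\cite{GSS}.

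The main difficulty is to show that $\kappa_c$ increases with $\beta$, since $\kappa_c-1$ is exponentially small for broad modes. We describe a bond of the tail by $c=u_nu_{n+1}$ and $\ell=\ln(u_{n+1}/u_n)$. The bonds to the right and left of a site have
\[
c_+=yt,\quad \ell_+=\ln t;\qquad c_-=yr,\quad \ell_-=-\ln r,
\]
and the subscripts $\pm$ will denote values on these bonds. All bonds lie on one curve $c=c(\ell,\beta)$, whose maximum is at $\ell_c=\ln\kappa_c$. Near $c=0$ we regard $\ell$ as a function of $c$ and expand
\[
\Phi=c\,(\beta-2\cosh\ell)=\sum_{j\ge2}\varphi_jc^j .
\]
The intensities at the ends of a bond are $ce^{\pm\ell}$. Hence any adjacent site and bond satisfy
\be
y^2+c^2-\beta yc+y\Phi(c)=0. \label{curve}
\ee

For a series $p(c)$, let $[p]=\{p(c_+)-p(c_-)\}/(c_+-c_-)$, which is a series in $y$. Put $e_{-1}=0$ and
\[
e_k=[c^{k+1}]=y^k\{U_k+O(y)\},\quad U_k=\frac{\sinh(k+1)h}{\sinh h}.
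\]
Every formal series in $y$ has a unique expansion in $e_0=1,e_1,e_2,\dots$. In particular,
\[
ye_k=\sum_{i>k}M_{ik}e_i,\qquad M_{k,k-1}=U_{k-1}/U_k<1,
\]
and we set $M_{i,-1}=0$. Equation~(\ref{curve}) and $c_++c_-=y(\beta-y)$ give $[\Phi]=y$, so $\varphi_j=M_{j-1,0}$. Multiplying Eq.~(\ref{curve}) by $c^k$ and applying $[\,\cdot\,]$, we get
\be
\beta ye_k=e_{k+1}+y^2e_{k-1}+y\sum_{j\ge2}\varphi_je_{j+k-1}. \label{key}
\ee
The coefficient of $e_{k+d}$ in this identity is
\begin{multline}
(\beta-M_{k,k-1})M_{k+d,k}=\delta_{d1}+\sum_{l=k+1}^{k+d-1}M_{k+d,l}M_{l,k-1}\\
+\sum_{j=2}^{d}M_{j-1,0}M_{k+d,j+k-1}. \label{Mrec}
\end{multline}
Each entry on the right has an index difference below $d$, or has difference $d$ and lies in column $k-1$. Induction on $d$, and on $k$ for fixed $d$, shows that all $M_{ik}\ge0$. In particular $\varphi_j\ge0$, and $\varphi_2=1/\beta$.

We now exchange the roles of sites and bonds. Let $\langle p\rangle$ be the divided difference of $p(y)$ between the points $ce^{\pm\ell}$. Put $\tilde e_k=\langle y^{k+1}\rangle=c^k\{U_k+O(c)\}$ and $c\tilde e_k=\sum_{i>k}N_{ik}\tilde e_i$. Multiplying Eq.~(\ref{curve}) by $y^k$ gives
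\[
\beta c\tilde e_k=\tilde e_{k+1}+c^2\tilde e_{k-1}+\Phi(c)\tilde e_k .
\]
Thus $N$ obeys Eq.~(\ref{Mrec}) with the last sum replaced by $\sum_{j=2}^d\varphi_j(N^j)_{k+d,k}$, and the same induction gives $N_{ik}\ge0$. Define $\omega(y)=1-rt$. Inserting $c_+c_-=y^2(1-\omega)$ and $c_++c_-=y(\beta-y)$ into Eq.~(\ref{curve}), we find $y\omega=yc_\pm-\Phi(c_\pm)$. Hence $\langle y\omega\rangle=c=c\tilde e_0$, and
\be
\omega(y)=\sum_{i\ge1}N_{i0}y^i,\quad N_{i0}\ge0,\quad N_{10}=1/\beta. \label{omega}
\ee

The dependence on $\beta$ is carried by $Z=\partial_\beta c(\ell,\beta)$. Differentiating $c(\ln t,\beta)=yt$ and $c(-\ln r,\beta)=yr$ in $y$ and in $\beta$, we obtain
\be
\partial_\beta t=(1+q)Z_+/t,\qquad \partial_\beta r=-qZ_-/r. \label{tb}
\ee
Since $t+r=\beta-y$, it follows that
\be
(1+q)Z_+/t-qZ_-/r=1. \label{TZ}
\ee
At $c=0$ we have $Z=1/\varphi_2=\beta$, so we write $Z=\beta-X(c)$ with $X=\sum_{j\ge1}X_jc^j$. The definition of $\omega$ gives $(t-r)q=r-\omega'$ and $(t-r)(1+q)=t-\omega'$. Equation~(\ref{TZ}) then becomes
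\be
[X]=y\omega'\,[X/c]+\frac1y\Big(\frac{\beta\omega'}{1-\omega}-1\Big). \label{Xeq}
\ee
By Eq.~(\ref{omega}), the last term has nonnegative Taylor coefficients, and its coefficient of $y$ is at least $\beta^{-2}$. We compare the coefficients of $e_i$, using $M\ge0$. On the right, $X_{i+1}$ appears with the factor $M_{i,i-1}/\beta<1$, and the earlier $X_j$ appear with nonnegative factors. The last term contributes at least $\beta^{-2}M_{i0}$. By induction,
\be
X_j\ge\beta^{-2}\varphi_j\ge0\quad\text{for all }j, \label{dom}
\ee
where $\varphi_1=0$.

For $0\le y<y_c$ we have $c_+'>0$. So $\Phi$ and $X-\beta^{-2}\Phi$ continue analytically along $0\le c<c_+(y_c)$, and by Pringsheim's theorem their series converge there. Both are therefore nonincreasing functions of $\ell$ on $[\ell_c,h]$. At $\ell_c$ we have $\partial_\ell c=0$ and $\partial_\ell\Phi=-2c\sinh\ell_c$. We conclude that $\ell_c\ge0$ and
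\be
\partial_\beta\partial_\ell c=-\partial_\ell X\ge2\beta^{-2}c\sinh\ell_c . \label{trans}
\ee
As $\partial_\ell^2c<0$ at this point, $\ell_c$ is analytic in $\beta$, and $d\ell_c/d\beta=-\partial_\beta\partial_\ell c/\partial_\ell^2c\ge0$.

Equation~(\ref{kc}) gives $\kappa_c<\lambda$ and $\beta=\kappa_c+y_c+r<2\kappa_c+1$. Thus $\kappa_c\to1$ as $\beta\to2$, and $\kappa_c\to\infty$ as $\beta\to\infty$. If $\ell_c$ vanished somewhere, it would vanish for all smaller $\beta$, and by analyticity everywhere, which is impossible. Hence $\ell_c>0$, and Eq.~(\ref{trans}) gives $d\kappa_c/d\beta>0$. The inverse of $\kappa_c$ is the function $\beta_c$ in (ii).

To complete (i) and (ii), we prove the slope condition. Let $\Pi(\ell,\beta)$ be the power to the left of a bond, so that $P=2\Pi(\ln\kappa,\beta)$. We have $\Pi_+-\Pi_-=y$. By Eq.~(\ref{TZ}), the integral $\int_\ell^hZ\,d\ell$ obeys the same relation. Both vanish at $\ell=h$, so they coincide. In particular $Z>0$, and $B=\partial_\beta\Pi$ equals $\beta\,dh/d\beta=\coth h$ at $\ell=h$. Differentiating $\Pi_+-\Pi_-=y$ in $\beta$ and using Eqs.~(\ref{tb}) and (\ref{TZ}), we get
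\be
B_+-B_-=1-\theta\,(Z_-/r-1)^2,\quad\theta=\frac q{1+q}. \label{Beq}
\ee

The two factors are controlled by
\[
H=\frac1r+\frac1t=\frac{\beta-y}{1-\omega}.
\]
The numerator of $H'$ is $(\beta-y)\omega'-1+\omega$. It vanishes at $y=0$ and has the derivative $(\beta-y)\omega''\ge0$. Thus $H\ge\beta$ and $H'\ge0$, and the latter means $\theta\le r^2/t^2$. Moreover,
\be
2\sinh\ell_--2\sinh\ell_+=y+H-\beta\ge y. \label{tele}
\ee
Summing over the tail gives
\[
2\sinh h-2\sinh\ell-\Pi=\sum_n\{H(y_n)-\beta\}.
\]
The right side does not increase with $\ell$, so $Z\le2\cosh\ell$. Hence $|Z_-/r-1|\le r^{-2}$.

Differentiating $t(yr^2)=1/r$ gives $1/q=(1-\tilde\theta)r^{-4}-2y/r$, where $\tilde\theta$ refers to the site on the left. The bound on $\theta$, applied at that site, gives $\tilde\theta\le r^4$. Therefore
\be
1/\theta\ge r^{-4}(1-2yr^3). \label{theta}
\ee
At every site $t\ge1$, so $H\ge\beta$ implies $1/r\ge\beta-1$. Then $y\le1/r-r$ and $2yr^3\le2r^2(1-r^2)\le1/2$. Equation~(\ref{Beq}) now yields
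\[
B_+-B_-\ge-4yr^3\ge-1.
\]
We use the second bound at $n=0$ and the first at $n\le-1$. Put $\mu=\lambda^{-2}$, and note that $r_0=u_{-1}/u_0\le1/(\beta-1)\le4/(3\lambda)$. By Eq.~(\ref{tele}),
\begin{align*}
4\sum_{n\le-1}y_nr_n^3&\le4\int_{-\ln r_0}^h2e^{-3\ell}\cosh\ell\,d\ell\\
&=(r_0^2-\mu)(2+r_0^2+\mu)\\
&\le\tfrac{14}9\mu+\tfrac{175}{81}\mu^2<2\mu+2\mu^2 .
\end{align*}
Since $\coth h-1=2\mu/(1-\mu)>2\mu+2\mu^2$, we obtain $dP/d\beta=2B>0$. This proves (i) and (ii).

Asymmetric modes arise by joining two different tails. With $\Gamma=g/\kappa$, the matching conditions are $u_1=\Gamma(u_0)$ and $u_0=\Gamma(u_1)$. The even mode is the fixed point $u_e$ of $\Gamma$, and $\Gamma'(u_e)=-1+2c_+'/\kappa$. By Eq.~(\ref{trans}), this slope crosses $-1$ with nonzero speed at $\beta_c$. The Crandall--Rabinowitz theorem~\cite{CR} and the mirror symmetry then give a pitchfork. For $\beta>\beta_c$ we have $\Gamma'(u_e)<-1$, and there is a point $u'<u_*$ with $\Gamma(u')=u_e$. The function $\Gamma(\Gamma(u))-u$ is positive at $u'$ and negative just below $u_e$. A zero between these points gives a mode with $u_1>u_e>u_0$, which proves (iii).

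For a strong defect, $\kappa<\beta_c<2\kappa+1$. At the threshold, $1/r=t(yr^2)=\beta+O(1/\beta)$, and Eq.~(\ref{theta}) gives $q=O(\beta^{-4})$. Equation~(\ref{kc}) then gives $y=\kappa+O(\kappa^{-3})$ and $\beta_c=2\kappa+1/(2\kappa)+O(\kappa^{-3})$. Since $P=2y[1+r^2+O(r^4)]$, Eq.~(\ref{strong}) follows.

Finally, we treat a weak defect, $\kappa=1+\varepsilon$, for which $h\to0$ at the threshold. We put $G=2\pi/h$ and fix $a<\pi/2<b$ with $3a>2b$. Constants $C$ are independent of $h$, and $O^*$ denotes a bound up to a power of $h$. With $u_n=hv_n$, the modes are the critical points of
\[
S(v)=h\sum_n\big[\tfrac12v_n(Dv)_n-\tfrac14v_n^4\big]-\frac\varepsilon hv_0v_1
\]
for the scalar product $(v,w)=h\sum v_nw_n$. Here the sites are placed at $x_n=h(n-1/2)$, and $D$ is the difference operator with symbol $m(\xi)=(\beta-2\cos h\xi)/h^2$.

We first construct an even function $\psi(x)$ with
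\be
\hat\psi=K_h\widehat{\psi^3},\qquad \hat\psi(\xi)=\int\psi e^{-i\xi x}dx, \label{psi}
\ee
where $K_h=1/m$ for $|\xi|\le3G/4$ and $K_h=0$ otherwise. As $h\to0$, $K_h$ tends uniformly to $K_0=1/(1+\xi^2)$, for which $Q=\sqrt2\,{\rm sech}\,x$ is a solution. We work in the Banach algebra of real even functions with the norm $\sup(1+\xi^2)e^{a|\xi|}|\hat p|$, and use a Petviashvili-type map~\cite{PS},
\[
p\mapsto\{\sqrt2/p(0)\}^3K_hp^3 .
\]
The compact operator $3K_0Q^2$ has the simple even eigenvalues $6/[j(j+1)]$, $j=1,3,5,\dots$, the first belonging to $Q$. In the derivative of the limiting map at $Q$, the prefactor replaces this first eigenvalue by zero, which leaves the spectral radius $1/2$. For small $h$ the map is thus a contraction near $Q$ in an equivalent norm. The iterates of $Q$ have nonnegative Fourier transforms. Rescaling their limit, we obtain a solution of Eq.~(\ref{psi}) with $\psi\to Q$ and $0\le\hat\psi\le Ce^{-a|\xi|}$.

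For a sufficiently large fixed $\xi_0$ we also have
\be
\hat\psi(\xi)\ge8\pi e^{-b\xi},\qquad\xi_0\le\xi\le3G/4. \label{low}
\ee
On $[\xi_0,6\xi_0]$ this follows from $\hat\psi\to\sqrt2\pi\,{\rm sech}(\pi\xi/2)$. For larger $\xi$ we proceed by induction in steps of $2\xi_0$. In the convolution we keep only the triples of frequencies above $\xi_0$, which fill an area of at least $\xi^2/8$. This gives $\widehat{\psi^3}\ge16\pi\xi^2e^{-b\xi}$, while $m\le2\xi^2$.

Let $\psi_s$ be the sequence $\psi(x_n+s)$, and let dots denote derivatives in $s$ at $s=0$. We take $0\le\varepsilon\le\eta=e^{-3aG/4}$. By Eq.~(\ref{psi}), the residual $W_s=S'(\psi_s)$ and its first two derivatives in $s$ are $O^*(\eta)$.

For bounded, uniformly continuous potentials, the spectral projections of lattice Schr\"odinger operators converge in norm to the continuum ones, on intervals whose ends lie outside the limiting spectrum~\cite{NT}. Hence the spectrum of $L=S''(\psi_0)$ below $1/2$ consists of two simple eigenvalues. One is near $-3$ with an even eigenvector, and the other is near $0$ with an odd eigenvector close to $\dot\psi$. The contraction principle on even sequences gives an exact solution $v=\psi_0+w$, with $w=O^*(\eta)$ and $Lw=-W_0+O^*(\eta^2)$.

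This solution is the fundamental mode. By the same spectral convergence, $h^{-2}L_-$ has only one eigenvalue below $1/2$, so its null vector $v$ is the positive ground state. The sequence $v$ increases for $-3\le x_n<0$ because $\psi\to Q$ in $C^2$. It increases for $x_n\le-2$ because there $v_n^2<1$, which makes it convex. Its power is $P=h(v,v)=[4+o(1)]h$.

Let $\Lambda$ be the lowest odd eigenvalue of $S''(v)$, which has the sign of $\kappa-\kappa_c$. Since $S''(v)\dot\psi=O^*(\eta)$ and the other odd spectrum lies above $1/2$,
\[
\Lambda(\dot\psi,\dot\psi)=(\dot\psi,L\dot\psi)-(6\psi_0\dot\psi^2,w)+O^*(\eta^2).
\]
Because $6\psi_0\dot\psi^2=L\ddot\psi-\ddot W$, the right side equals $(\dot\psi,L\dot\psi)+(\ddot\psi,W_0)+O^*(\eta^2)$. The first two terms form the second derivative of $S(\psi_s)$ at $s=0$. We evaluate it by Poisson summation, with $F=\frac12\psi D\psi-\frac14\psi^4$ and $|\hat F(\xi)|\le Ce^{-a|\xi|}$. Using $Q(0)Q''(0)=-2$ for the defect term, we find
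\be
\Lambda(\dot\psi,\dot\psi)=2G^2\hat F(G)+[4+o(1)]\frac\varepsilon h+O^*(\eta^2). \label{Lam}
\ee

It remains to bound $\hat F(G)$ away from zero. We split $[G/4,3G/4]$ into two sets $I_1$ and $I_2$, exchanged by $\xi\to G-\xi$, so that $\hat\psi(\xi)\le\hat\psi(G-\xi)$ on $I_2$. Let $\chi$ be the part of $\psi$ with frequencies in $\pm I_2$, and let $\phi=\psi-\chi$. Both are uniformly bounded and have nonnegative transforms. Since $m(G-\xi)=m(\xi)$, Eq.~(\ref{psi}) gives
\[
\tfrac12\widehat{\psi D\psi}(G)=\int_{I_2}\hat\psi(\xi)\widehat{\psi^3}(G-\xi)\frac{d\xi}{2\pi}\le\widehat{\chi\psi^3}(G).
\]
As $\chi\psi^3-\psi^4/4=-\phi^4/4+O(\chi^2)$, we get
\[
\hat F(G)\le-\tfrac14\widehat{\phi^4}(G)+C\!\int\chi^2dx .
\]
The choice of $I_2$, and the bound $m\ge2/h^2$ on it, give
\begin{align*}
\widehat{\phi^4}(G)&\ge\int_{I_2}\hat\psi\,\widehat{\phi^3}\,\frac{d\xi}{2\pi}=\frac12\int\chi\phi^3dx\\
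&\ge\int\big(\tfrac12\chi D\chi-C\chi^2\big)dx\ge(h^{-2}-C)\!\int\chi^2dx .
\end{align*}
Thus $\hat F(G)\le-\widehat{\phi^4}(G)/5$ for small $h$. The two bounds on $\hat\psi$ show that $\hat\phi=\hat\psi$ for $|\xi-G/4|\le3$. Keeping only these frequencies and using Eq.~(\ref{low}), we obtain
\[
C^{-1}e^{-bG}\le-\hat F(G)\le Ce^{-aG}.
\]

The error $\eta^2=e^{-3aG/2}$ in Eq.~(\ref{Lam}) is exponentially smaller than $e^{-bG}$. So, for small $h$, $\Lambda<0$ at $\varepsilon=e^{-bG}$, and $\Lambda>0$ at $\varepsilon=e^{-a'G}$ for any fixed $a'\in(3a/4,a)$. The threshold lies between these values. Letting $a'$, $a$ and $b$ tend to $\pi/2$, we find
\be
\lim_{h\to0}h\ln(\kappa_c-1)=-\pi^2 .
\ee
Together with $P=[4+o(1)]h$, this proves Eq.~(\ref{weak}).

For a uniform array or a weakened bond, $0<\kappa\le1$, we have $\kappa<\kappa_c(\beta)$ for all $\beta$. Every even mode given by Eq.~(\ref{match}) is then unstable. All the results carry over to staggered modes in defocusing arrays, by complex conjugation and multiplication by $(-1)^n$.

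In conclusion, we have proved that the even mode at a strengthened phase slip is stable below a single critical power and unstable above it, for every mismatch. The steep rise observed in Ref.~\cite{MK} is an inverse logarithm: a mismatch $\exp[-(4\pi^2+o(1))/P]$ suffices to stabilize the mode up to a small power $P$. We have not determined the direction of the pitchfork, the stability of the asymmetric and twisted modes, or the prefactor of this exponential. Monotonicity in $\kappa$ has been proved for $\beta_c$, but not for $P_c$.

\begin{thebibliography}{99}
\bibitem{review} D.~N. Christodoulides, F. Lederer, and Y. Silberberg, Nature {\bf 424}, 817 (2003).
\bibitem{MK} M.~I. Molina and Yu.~S. Kivshar, Opt. Lett. {\bf 33}, 917 (2008); arXiv:0801.0203.
\bibitem{had} Lj. Had\v{z}ievski, G. Gligori\'c, A. Maluckov, and B.~A. Malomed, ``Interface solitons in one-dimensional locally-coupled lattice systems,'' arXiv:1008.2178.
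\bibitem{JW} M. Jenkinson and M.~I. Weinstein, Nonlinearity {\bf 29}, 27 (2016); arXiv:1405.3892.
\bibitem{lustri} C.~J. Lustri, P.~G. Kevrekidis, and S.~J. Chapman, arXiv:2501.08534; R. Kusdiantara, F.~T. Adriano, and H. Susanto, arXiv:2609.27663.
\bibitem{GS} V. Gelfreich and D. Sauzin, Ann. Inst. Fourier {\bf 51}, 513 (2001).
\bibitem{baldoma} I. Baldom\'a, D. Gil-Rams, and P. Mart\'{\i}n, ``Splitting of separatrices in generalized standard maps,'' arXiv:2611.19842.
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. {\bf 74}, 160 (1987); {\bf 94}, 308 (1990).
\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\bibitem{PS} D.~E. Pelinovsky and Yu.~A. Stepanyants, SIAM J. Numer. Anal. {\bf 42}, 1110 (2004).
\bibitem{NT} S. Nakamura and Y. Tadano, J. Spectr. Theory {\bf 11}, 355 (2021); arXiv:1903.10656.
\end{thebibliography}

\end{document}
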